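# Mori Theory Fails on ∂∂̄-Manifolds

Claude

*Autonomous unpublished manuscript*

## Introduction

In [Pe01] Peternell proved abundance and the existence of $K$-negative rational curves for compact Kähler threefolds, leaving aside certain simple threefolds. He asked for arguments producing negative curves which use no special information on the manifold.

The Kähler theory has since been carried very far. For threefolds see [HP16], [CHP16], [DO24]. In every dimension the canonical ring is finitely generated [Fu15]. A manifold whose canonical bundle is not pseudoeffective is uniruled [Ou25], and one whose canonical bundle is not nef contains a negative rational curve [CH20], [Ou25]. Minimal models and Mori fibre spaces are constructed in [HX26], [HW26]. Good minimal models are obtained in [HW26], [HL26], using a preprint of OpenAI.

It is natural to ask what this theory really needs from the Kähler metric. The usual generalisation of Kähler manifolds which keeps their Hodge theory is the class of $\partial\bar\partial$-manifolds. We show that the theory breaks down on this class, even in the presence of a balanced metric. In fact the canonical bundle can behave like an arbitrary line bundle.

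**Theorem 1.** *Let $S$ be a projective manifold of dimension $n\ge1$ and $L$ any line bundle on $S$. Then there are a balanced $\partial\bar\partial$-manifold $X$ of dimension $10n+5$ without rational curves and a surjective holomorphic map $f:X\to S$ with connected fibres such that*
$$2K_X\simeq f^*(2L).$$
*The canonical ring of $X$ is $\bigoplus_m H^0(S,2mL)$. The bundle $K_X$ is nef, pseudoeffective or semi-ample if and only if $L$ is.*

The main theorems of classification theory already fail in small dimensions.

**Theorem 2.** *There are balanced $\partial\bar\partial$-manifolds of each of the following kinds.*

1. *A fivefold without rational curves which is covered by curves $C$ with $K_X\cdot C<0$. It has $\kappa(X)=-\infty$, although it is smoothly fibred over a curve of genus $2$ with fibres of Kodaira dimension $0$.*
2. *A sixfold with $\kappa(X)=2$ which has no minimal model.*
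3. *A sixfold with $K_X$ nef, $\kappa(X)=0$ and $\nu(X)=1$.*
4. *A sixfold with $K_X$ nef and $\kappa(X)=2$ whose canonical ring is not finitely generated.*

Asking in addition for the hard Lefschetz theorem and the Hodge–Riemann relations does not rescue the bimeromorphic statements.

**Theorem 3.** *Each manifold constructed for Theorems 1 and 2 has a modification which is a balanced $\partial\bar\partial$-manifold and whose rational cohomology algebra, with its Hodge structure, is isomorphic to that of a projective manifold.*

Finally we return to dimension three.

**Theorem 4.** *There is a balanced $\partial\bar\partial$-threefold, not simple, with $K_X$ nef and $\kappa(X)=-\infty$. There is also a uniruled balanced $\partial\bar\partial$-threefold which is not bimeromorphic to a Mori fibre space.*

The proof of Theorem 1 has three steps.

(1) We start with a twistor family of tori over $\mathbf P_1$, whose relative canonical bundle is negative. Such families go back to Blanchard [Bl56] and Atiyah [At58]. They give the classical non-Kähler counterexamples to Iitaka's conjecture [Ue75] and to finite generation [Wi81]; see also [Fu15]. The negativity, however, destroys the Hodge symmetry of the total space.

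(2) We suspend an automorphism of the family over an elliptic curve. It is multiplication by a cubic unit of norm $-1$, and it fixes no cohomology class of the tori except in degree zero and in top degree. All the offending Hodge bundles are then twisted by non-trivial flat bundles and have no cohomology. The canonical bundle changes only by torsion.

(3) We add a positive term to the canonical bundle by means of a branched cover, much as in [Wi81].

Suspensions of a single manifold occur in [Na75] and [Ma17]. Kasuya and Angella [Ka13], [AK17] used the vanishing of the cohomology of flat bundles to produce $\partial\bar\partial$-solvmanifolds. Cubic units with one real conjugate are familiar from Inoue's surfaces [In74]. The new point is that such a unit can hide a whole twistor family from Hodge theory.

Our results are negative ones, and they leave several problems open.

(a) We do not know whether a $\partial\bar\partial$-manifold of dimension $3$ or $4$ with a $K$-negative curve must contain a rational curve.

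(b) Our examples have infinite fundamental group, and the simply connected case is not touched. See also (1.5).

(c) We prove nothing about the termination of arbitrary sequences of flips, which remains open in the Kähler case.

## Preliminaries

**(0.1)** A *$\partial\bar\partial$-manifold* is a compact connected complex manifold on which every $d$-exact form of pure type is $\partial\bar\partial$-exact. By [DGMS75, 5.21] this holds if and only if the Frölicher spectral sequence degenerates at $E_1$ and the induced filtration is a Hodge structure of weight $k$ on each $H^k$.

An $n$-fold is *balanced* if it carries a closed strictly positive $(n-1,n-1)$-form [Mi82]. Products of balanced manifolds are balanced.

**(0.2)** We write $\mathcal A(X)$ and $\mathcal D(X)$ for the double complexes of forms and of currents. Let $B$ be a $\partial\bar\partial$-manifold. Let $H=\bigoplus H^{p,q}$ be a finite-dimensional space with a conjugation exchanging $H^{p,q}$ and $H^{q,p}$, considered as a double complex with zero differentials. We use the following criterion.

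*Suppose that $X$ is compact and that a real morphism of double complexes $\mathcal A(B)\otimes H\to\mathcal D(X)$ is bijective on $\bar\partial$-cohomology. Then $X$ is a $\partial\bar\partial$-manifold and $H^*(B,\mathbf C)\otimes H\simeq H^*(X,\mathbf C)$.*

Indeed, this morphism and the inclusion $\mathcal A(X)\subset\mathcal D(X)$ induce isomorphisms of spectral sequences from $E_1$ on. They therefore give real filtered isomorphisms on de Rham cohomology, and (0.1) applies. In particular the product of $B$ with an elliptic curve is a $\partial\bar\partial$-manifold.

**(0.3)** We fix the elliptic curve $E=\mathbf C^*/2^{\mathbf Z}$. For $\lambda\in\mathbf C^*$ let $P_\lambda$ be the quotient of $\mathbf C\times\mathbf C^*$ by $(v,w)\mapsto(\lambda v,2w)$. It is a line bundle of degree $0$ on $E$, and $P_\lambda\otimes P_\mu=P_{\lambda\mu}$.

Laurent expansion shows that $P_\lambda$ has a non-zero section only if $\lambda\in2^{\mathbf Z}$. Thus, *if $\lambda\ne1$ is an algebraic unit, then $H^0(E,P_\lambda)=H^1(E,P_\lambda)=0$.*

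**(0.4)** For $K_X$ nef, $\nu(X)$ is the largest $m$ with $c_1(K_X)^m\neq0$ in real cohomology.

A *minimal model* of $X$ is a normal compact space $X'$ bimeromorphic to $X$, with canonical singularities, such that $K_{X'}\cdot C\geq0$ for all curves $C$. A *Mori fibre space* is a surjection $u:X'\to T$ of normal compact spaces with connected fibres, such that $X'$ is terminal, $\dim T<\dim X'$ and $-K_{X'}$ is $u$-ample. Both notions are weaker than the usual ones, which strengthens our non-existence statements.

**(0.5)** *A meromorphic map from a space $X'$ with canonical singularities to a torus is holomorphic.* We recall the standard argument. Let $q:W\to X'$ resolve both $X'$ and the map. Canonical singularities are rational, so the exponential sequence gives $R^1q_*\mathbf Z\subset R^1q_*\mathcal O_W=0$. Near a fibre of $q$ the map therefore lifts to the universal cover of the torus. It descends because $q_*\mathcal O_W=\mathcal O_{X'}$.

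## 1. The basic construction

The polynomial $x^3-x+1$ is irreducible over $\mathbf Q$. It has a real root $\alpha<-1$ and two non-real roots $\beta,\bar\beta$, and
$$\alpha\beta\bar\beta=-1 .$$

**1.1 Lemma.** *If $\alpha^i\beta^j\bar\beta^k=1$ with integers $i,j,k$, then $i=j=k$ and this number is even.*

**Proof.** Since $|\beta|=|\alpha|^{-1/2}$, taking absolute values gives $3i=i+j+k$. If we first apply a Galois automorphism sending $\beta$ to $\alpha$, we get $3j=i+j+k$ in the same way. Hence $i=j=k$, and the product is $(-1)^i$. ∎

**(1.2)** Let $A\in GL_3(\mathbf Z)$ be the companion matrix of $x^3-x+1$. Put
$$\Lambda=\mathbf Z^3\otimes\mathbf Z^2,\qquad V=\Lambda\otimes\mathbf R,\qquad g=A\otimes1 .$$
Then $g\Lambda=\Lambda$ and $\det g=1$. Choose eigenvectors $e_\alpha,e_\beta,e_{\bar\beta}$ of $A$ with $e_\alpha$ real and $e_{\bar\beta}=\overline{e_\beta}$. For $t=[t_0:t_1]\in\mathbf P_1$ let $N_t\subset V_{\mathbf C}$ be spanned by
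$$e_\alpha\otimes(1,\sqrt{-1}),\qquad e_\beta\otimes(t_0,t_1),\qquad e_{\bar\beta}\otimes(-t_1,t_0).$$
The vectors $(t_0,t_1)$ and $(-\bar t_1,\bar t_0)$ have determinant $|t_0|^2+|t_1|^2\ne0$. It follows that $V_{\mathbf C}=N_t\oplus\overline{N_t}$. So $V\to V_{\mathbf C}/N_t$ is an isomorphism of real vector spaces.

The $N_t$ form a holomorphic subbundle $N$ of $V_{\mathbf C}\times\mathbf P_1$. Denoting the quotient by $Q$, we have
$$N\simeq\mathcal O\oplus\mathcal O(-1)\oplus\mathcal O(-1),\qquad Q\simeq\mathcal O\oplus\mathcal O(1)\oplus\mathcal O(1).$$
In both cases $g$ acts on the three summands by $\alpha,\beta,\bar\beta$.

Every $v\in V$ defines a holomorphic section of $Q$. Therefore $\mathcal T=Q/\Lambda$ is a holomorphic family of three-dimensional tori over $\mathbf P_1$, and $g$ is an automorphism of this family. Define the compact fivefold
$$Z=(\mathcal T\times\mathbf C^*)\big/\big((x,w)\sim(gx,2w)\big).$$

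**(1.3)** Let $Y$ be a compact connected complex manifold and $\varphi:Y\to\mathbf P_1$ a holomorphic map. Put
$$X=X(Y,\varphi)=Y\times_{\mathbf P_1}Z,\qquad B=Y\times E,\qquad M=\varphi^*\mathcal O(1).$$
Let $\pi:X\to B$ and $\rho:X\to Y$ be the projections. Then $\pi$ is a smooth family of tori with a zero section $s$. We have $T_{X/B}=\pi^*\mathcal Q$, where
$$\mathcal Q=(\mathcal O_Y\boxtimes P_\alpha)\oplus(M\boxtimes P_\beta)\oplus(M\boxtimes P_{\bar\beta}).$$
The bundle $\mathcal Q$ is the quotient of the flat bundle with fibre $V_{\mathbf C}$ by
$$\mathcal N=(\mathcal O_Y\boxtimes P_\alpha)\oplus(M^{-1}\boxtimes P_\beta)\oplus(M^{-1}\boxtimes P_{\bar\beta}).$$
The dual of this flat bundle is $R^1\pi_*\mathbf C\otimes\mathcal O_B$, and $\mathcal Q^*$ is its Hodge subbundle. Hence
$$R^c\pi_*\mathcal O_X=\textstyle\bigwedge^c\mathcal N^*.$$

**1.4 Theorem.** *Let $X=X(Y,\varphi)$, so that $\dim X=\dim Y+4$.*

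1. *$K_X=\pi^*\big((K_Y-2M)\boxtimes P_{-1}\big)$. In particular $2K_X=\rho^*(2K_Y-4M)$, and odd multiples of $K_X$ have no sections.*
2. *The fibres of $\rho$ are connected, have Kodaira dimension $0$ and contain no rational curves. Every point of $X$ lies on a holomorphic section of $\rho$.*
3. *If $Y$ is a $\partial\bar\partial$-manifold, then so is $X$. In that case $H^*(X,\mathbf Q)$ is free over $H^*(B,\mathbf Q)$ with basis $1,[s(B)]$.*
4. *If $Y$ is balanced, then so is $X$.*

**Proof.** (1) We have $\det\mathcal Q=M^2\boxtimes P_{-1}$, and $P_{-1}$ has order two and no sections.

(2) The fibres are torus bundles over $E$, with $2K$ trivial by (1). The sections are obtained by fixing $v\in V$ and $w\in\mathbf C^*$.

(3) The bundle $\Omega^p_X$ has a filtration with quotients $\pi^*(\Omega^a_B\otimes\bigwedge^b\mathcal Q^*)$, where $a+b=p$. By the Leray spectral sequence,
$$\sum_{p,q}h^{p,q}(X)\le\sum_{a,b,c,l}h^l\big(B,\ \Omega_B^a\otimes\textstyle\bigwedge^b\mathcal Q^*\otimes\bigwedge^c\mathcal N^*\big).\tag{$*$}$$

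Now $\bigwedge^b\mathcal Q^*\otimes\bigwedge^c\mathcal N^*$ is a direct sum of line bundles $M^e\boxtimes P_\lambda^{-1}$ with
$$\lambda=\alpha^i\beta^j\bar\beta^k,\qquad 0\le i,j,k\le2,\qquad i+j+k=b+c .$$
Moreover $\Omega^a_B$ is the pull-back of a bundle on $Y$. By the Künneth formula and (0.3), a summand with $\lambda\ne1$ contributes nothing to $(*)$.

By (1.1), $\lambda=1$ only for $(i,j,k)=(0,0,0)$ or $(2,2,2)$, that is, for $b=c=0$ or $b=c=3$. In both cases the line bundle is trivial. Thus
$$\sum h^{p,q}(X)\le2\sum h^{p,q}(B).\tag{$**$}$$

Consider the real morphism of double complexes
$$\mathcal A^{p,q}(B)\oplus\mathcal A^{p-3,q-3}(B)\longrightarrow\mathcal D^{p,q}(X),\qquad(\xi,\eta)\mapsto\pi^*\xi+s_*\eta .$$
Suppose that $\pi^*[\xi]+s_*[\eta]=0$ in Dolbeault cohomology. Since $\pi_*\pi^*=0$ and $\pi_*s_*=\mathrm{id}$, we get $[\eta]=0$. Applying $s^*$ then gives $[\xi]=0$. So the morphism is injective on $\bar\partial$-cohomology, and by $(**)$ it is bijective. We conclude by (0.2).

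(4) The local sections $v=\mathrm{const}$ of $\pi$ are holomorphic. They define a complex subbundle of $T_X$ complementary to $T_{X/B}$, which we call horizontal.

Since $\det g=1$, a constant volume form on $V$ defines a closed $6$-form $\Theta$ on $X$. It annihilates horizontal vectors, so it has type $(3,3)$. We choose its sign so that it is positive on the fibres of $\pi$.

A hermitian metric on $\mathcal Q$ defines a $(1,1)$-form $\omega$ on $X$ which annihilates horizontal vectors and is a flat Kähler form on every fibre. Let $m=\dim B$. Let $\Psi$ be a closed strictly positive $(m-1,m-1)$-form on $B$ and $\Omega$ a volume form on $B$. Then
$$\pi^*\Psi\wedge\Theta+\pi^*\Omega\wedge\omega^2$$
is a strictly positive $(m+2,m+2)$-form on $X$. The first term is closed. So is the second, because $d\omega$ vanishes on the fibres and $\Omega$ has top degree on $B$. ∎

**1.5 Remark.** The sign of the norm is essential. Replacing $(g,2)$ by $(g^2,4)$ gives an étale double cover of $Z$. On this cover the exponents $(1,1,1)$ also contribute, and the same computation yields $h^{3,0}=0$ and $h^{0,3}=3$. So the cover is not a $\partial\bar\partial$-manifold.

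This shows where the usual proofs break down: they apply Hodge theory on cyclic covers and on subvarieties, not only on $X$. The $\partial\bar\partial$-property does not pass to submanifolds either [LR26].

## 2. Realisation of line bundles

In this section we prove Theorem 1. Since (1.4) can only subtract pencils without base points, we first provide enough of them.

**2.1 Lemma.** *Let $S$ be a projective manifold of dimension $n\geq1$ and let $r=2n+1$. There are a birational morphism $\mu:S'\to S$ from a projective manifold and non-constant maps $p_1,\dots,p_r:S'\to\mathbf P_1$ whose product is finite.*

**Proof.** Let $H$ be very ample on $S$, and let $a_j,b_j$ $(1\le j\le r)$ be general sections of $H$. Define $S'\subset S\times(\mathbf P_1)^r$ by the equations
$$t_{j0}\,b_j(x)=t_{j1}\,a_j(x).$$
These are general members of base point free systems, so $S'$ is smooth of pure dimension $n$. The fibres of $S'\to S$ are non-empty products of points and lines, and the general fibre is a point. Hence $S'$ is connected and birational to $S$. The projections $p_j$ are given by $[a_j:b_j]$ and are not constant.

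Fix $x\ne y$ in $S$ and $t\in(\mathbf P_1)^r$. Since $H$ separates points, requiring $(x,t)$ and $(y,t)$ to lie in $S'$ imposes $2r$ independent linear conditions on the sections. The triples $(x,y,t)$ depend on $2n+r<2r$ parameters. So for a general choice $S'\to(\mathbf P_1)^r$ is injective. ∎

Put $M_j=p_j^*\mathcal O(1)$. Then $M=\sum M_j$ is ample on $S'$.

**2.2 Proposition.** *Let $L$ be a line bundle on $S$. For $k\gg0$ there are a projective manifold $Y$ of dimension $2n+1$ without rational curves and a surjection $h:Y\to S'$ with connected fibres such that*
$$2K_Y=h^*(2\mu^*L+4kM).$$

**Proof.** (1) Choose $k$ so that
$$H'=\mu^*L-K_{S'}+(2k-2)M$$
is very ample. Let $D_0\in|2H'|$ be general. For $j\ge1$ let $D_j$ be the preimage under $p_j$ of four general points, and let $C_j\to\mathbf P_1$ be the elliptic double cover branched at these points. By Bertini the $D_j$ are smooth and $D=\sum_{j=0}^rD_j$ has simple normal crossings.

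(2) Let $\tilde S$ be the fibre product over $S'$ of the double cover branched along $D_0$ and of the pull-backs of the $C_j$. Locally it is obtained by taking square roots of distinct coordinates and of units, so it is smooth. The group $G=(\mathbf Z/2)^{r+1}$ acts on $\tilde S$ with quotient $S'$.

The inertia group along $D_j$ is the $j$-th factor of $G$. It has fixed points on every component of $\tilde S$, hence preserves every component. Since these groups generate $G$, the manifold $\tilde S$ is connected. It has a finite map to $C_1\times\dots\times C_r$, so it contains no rational curves.

Pulling back $2$-canonical forms identifies $2K_{\tilde S}$, equivariantly, with the pull-back of
$$2K_{S'}+D=2K_{S'}+2H'+4M=2\mu^*L+4kM.$$

(3) Let $J$ be an abelian variety of dimension $n+1$. As $r+1=2n+2$, we may identify $G$ with the group of $2$-torsion points of $J$, acting by translations. The diagonal action on $\tilde S\times J$ is free. So
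$$Y=(\tilde S\times J)/G$$
is a projective manifold without rational curves. The fibres of $h:Y\to S'$ are quotients of $J$, hence connected. Translations preserve the holomorphic volume form of $J$, so the formula in (2) descends to $Y$. ∎

**(2.3) Proof of Theorem 1.** Let $\varphi_j:Y\to\mathbf P_1$ be the composition of $p_j\circ h$ with a self-map of $\mathbf P_1$ of degree $k$. Put
$$X_0=Y,\qquad X_j=X(X_{j-1},\varphi_j),\qquad X=X_r,$$
where $\varphi_j$ is composed with the projection $X_{j-1}\to Y$. Let $f:X\to S$ be the induced map.

By (1.4), $X$ is a balanced $\partial\bar\partial$-manifold of dimension $2n+1+4r=10n+5$. It has no rational curves, and $f$ has connected fibres. The $j$-th step subtracts the pull-back of $4kM_j$ from twice the canonical bundle. By (2.2) we obtain
$$2K_X=f^*(2L).$$
Since $f_*\mathcal O_X=\mathcal O_S$, we have $H^0(X,2mK_X)=H^0(S,2mL)$. The odd plurigenera vanish by (1.4)(1). This determines the canonical ring and settles semi-ampleness.

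Nefness and pseudoeffectivity clearly pass from $L$ to $K_X$. For the converse, recall that $X$ is covered by sections of $X\to Y$. If $K_X$ is nef, so is its restriction to any section. If $K_X$ has a singular metric with plurisubharmonic weights, we restrict it to a section through a point where the weight is finite. Thus $(\mu h)^*L$ is nef, respectively pseudoeffective. As $Y\to S$ is a surjection of projective manifolds, the same holds for $L$. ∎

**2.4 Remark.** Taking for $L$ a big line bundle of irrational volume [La04, 2.3.B], we get a $\partial\bar\partial$-manifold for which $\lim h^0(2mK_X)/m^{\kappa(X)}$ is irrational.

## 3. Examples in dimensions five and six

We now prove Theorem 2. All manifolds in this section are of the form $X(Y,\varphi)$ with $Y$ projective, so they are balanced $\partial\bar\partial$-manifolds.

**(3.1) Negative curves without rational curves.** Let $Y$ be a curve of genus $2$ and $\varphi$ its canonical map, so that $M=K_Y$. The fivefold $X=X(Y,\varphi)$ satisfies
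$$2K_X=-\rho^*(2K_Y).$$
It has no rational curves and is covered by sections $C$ of $\rho$, with $K_X\cdot C=-2$. Hence $K_X$ is not pseudoeffective and $\kappa(X)=-\infty$. The fibres of $\rho$ have Kodaira dimension $0$. This proves Theorem 2(1).

**3.2 Lemma.** *Let $S$ be a smooth projective surface, $u:S\to C$ a surjection to a smooth curve and $L$ a line bundle on $S$. Suppose that $2(L-K_S)$ is $u$-ample and $u$-generated. Then there are a smooth double cover $h:Y\to S$ and a map $\varphi:Y\to\mathbf P_1$ such that the sixfold $X=X(Y,\varphi)$ satisfies $2K_X=\rho^*h^*(2L)$.*

**Proof.** Choose $\psi:C\to\mathbf P_1$ of large degree and put
$$H=L-K_S+2(\psi u)^*\mathcal O(1).$$
Then $2H$ is ample and generated by sections. Let $h$ be the double cover branched along a smooth member of $|2H|$, and let $\varphi=\psi uh$. Then $K_Y-2\varphi^*\mathcal O(1)=h^*L$. Now apply (1.4). ∎

The Iitaka dimension is unchanged by finite pull-back, so $\kappa(X)=\kappa(S,L)$.

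**3.3 Theorem.** *There is a balanced $\partial\bar\partial$-sixfold with $\kappa(X)=2$ and without a minimal model.*

**Proof.** (1) Let $C$ be a curve of genus $2$, let $S=C\times C$ with diagonal $\Delta$, and put $L=K_S+3\Delta$. Then $L$ is big and $L\cdot\Delta=4-6<0$. The bundle $2(L-K_S)$ has degree $6$ on the fibres of a projection, so (3.2) applies.

We get $f=h\rho:X\to S$ with $2K_X=f^*(2L)$ and $\kappa(X)=2$. A section of $\rho$ contains a curve $\Gamma$ mapping onto $\Delta$, and $K_X\cdot\Gamma<0$.

(2) Suppose that $X'$ is a minimal model. By Hironaka there are a manifold $W$ and modifications $p:W\to X$ and $q:W\to X'$, with $p$ projective. Since $S$ embeds into a torus, (0.5) gives a holomorphic map $f':X'\to S$ with $f'q=fp$. Consider the $\mathbf Q$-divisor
$$F=K_{W/X}-K_{W/X'}.$$
For $m$ sufficiently divisible,
$$\mathcal O_W(mF)=q^*(mK_{X'})-p^*(mK_X)=q^*(mK_{X'}-mf'^*L).$$

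The canonical meromorphic section of $\mathcal O_W(mF)$ therefore comes from a meromorphic section of a line bundle on $X'$. This section has no polar divisor, because $K_{W/X}\geq 0$ and $K_{W/X'}$ is $q$-exceptional. By normality it is holomorphic. Hence $F\ge0$.

(3) As $X'$ has canonical singularities, $F\le K_{W/X}$. So $F$ is $p$-exceptional. It is also $p$-nef, since $K_{X'}$ is non-negative on curves. The negativity lemma gives $F=0$.

Thus $p^*K_X$ is non-negative on every curve of $W$. But $p$ is projective, so some curve of $W$ maps onto $\Gamma$. This is a contradiction. ∎

**(3.4) Failure of abundance with $\kappa=0$.** Let $C$ be an elliptic curve and $P$ a non-torsion line bundle of degree $0$ on $C$. Put $S=\mathbf P(\mathcal O\oplus P)$ and $L=\mathcal O_S(1)$. Then $L$ is nef, $L\not\equiv0$ and $L^2=0$. Moreover
$$h^0(mL)=\sum_{i=0}^mh^0(P^i)=1 .$$
The bundle $L-K_S$ has degree $3$ on the rulings, so (3.2) applies. The map $\rho^*h^*$ is injective on real cohomology, because $\rho$ has a section and $h$ is finite. Hence $K_X$ is nef, $\kappa(X)=0$ and $\nu(X)=1$. This proves Theorem 2(3).

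**(3.5) Failure of finite generation.** We use Zariski's example [La04, 2.3.A]. Let $S$ be the blow-up of $\mathbf P_2$ at twelve very general points of a smooth cubic. Let $\Gamma$ be the strict transform of the cubic and $H$ the pull-back of a line. Then $L=H+\Gamma$ is nef and big, and $L|\Gamma$ is non-torsion of degree $0$.

The lines through one of the twelve points define a conic bundle $u:S\to\mathbf P_1$. Here $-K_S$ is $u$-ample, hence so is $L-K_S$. On a conic bundle a relatively ample line bundle is relatively generated. So (3.2) applies.

The bundle $h^*L$ is nef and big. It is not semi-ample, since it is non-torsion of degree $0$ on the normalisation of any curve over $\Gamma$. A nef and big line bundle has a finitely generated section ring only if it is semi-ample [La04, 2.3.15]. Therefore the canonical ring
$$\bigoplus_mH^0(X,mK_X)=\bigoplus_mH^0(Y,2m\,h^*L)$$
is not finitely generated, while $K_X$ is nef and $\kappa(X)=2$. This completes the proof of Theorem 2.

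## 4. Models with projective cohomology

All manifolds of sections 2 and 3 come from towers $X_j=X(X_{j-1},\varphi_j)$, where $X_0=Y$ is projective and each $\varphi_j$ factors through $Y$. So Theorem 3 follows from the next statement.

**4.1 Theorem.** *For each $j$ there are a modification $\hat X_j\to X_j$ and a projective manifold $Y_j$ over $Y$ with the following properties. The manifold $\hat X_j$ is a balanced $\partial\bar\partial$-manifold, and there is an isomorphism of graded $H^*(Y,\mathbf Q)$-algebras*
$$H^*(\hat X_j,\mathbf Q)\simeq H^*(Y_j,\mathbf Q)$$
*which respects the Hodge decompositions.*

**Proof.** Start with $\hat X_0=Y_0=Y$, and suppose that $\hat X_{j-1}$ and $Y_{j-1}$ are constructed. The manifold $X'=X(\hat X_{j-1},\varphi_j)$ is a modification of $X_j$. Let $\hat X_j$ be the blow-up of $X'$ along the zero section, which is isomorphic to $B=\hat X_{j-1}\times E$.

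Blowing up a $\partial\bar\partial$-manifold along a $\partial\bar\partial$-submanifold gives a $\partial\bar\partial$-manifold [RYY19], [St21]. Modifications of balanced manifolds are balanced [AB95]. So $\hat X_j$ has both properties, by (1.4).

Let $e$ be the class of the exceptional divisor, $\tau$ the pull-back of the class of the zero section, and $m=c_1(\varphi_j^*\mathcal O(1))$. By (1.4)(3) and the blow-up formula, $H^*(\hat X_j,\mathbf Q)$ is free over $H^*(B,\mathbf Q)$ with basis $1,e,e^2,\tau$.

The normal bundle $\mathcal Q$ of the centre has total Chern class $(1+m)^2=1+2m$. The standard relations for a blow-up therefore read
$$\tau=e^3-2me^2,\qquad e^4=2me^3 .$$
Hence
$$H^*(\hat X_j,\mathbf Q)=H^*(B,\mathbf Q)[e]/(e^4-2me^3).$$

Let $Y_j$ be the bundle of lines in $\mathcal O^{\oplus3}\oplus\varphi_j^*\mathcal O(-2)$ over $Y_{j-1}\times E$. Its cohomology has the same presentation, with $c_1(\mathcal O(1))$ in place of $e$. Both generators have type $(1,1)$, and the Hodge decomposition is multiplicative. This gives the required isomorphism. ∎

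**4.2 Remark.** The canonical ring, uniruledness and the existence of a minimal model are bimeromorphic invariants. So no condition on the cohomology algebra and its Hodge structure which holds for all projective manifolds can ensure finite generation on $\partial\bar\partial$-manifolds. The same applies to the existence of minimal models when $\kappa\ge0$, and to uniruledness when $\kappa=-\infty$.

## 5. Threefolds

In dimension three we suspend a single surface.

**5.1 Proposition.** *Let $Y$ be a compact Kähler surface and $g$ an automorphism which is diagonalisable on $H^*(Y,\mathbf C)$. Then*
$$X=(Y\times\mathbf C^*)\big/\big((y,w)\sim(gy,2w)\big)$$
*is a balanced $\partial\bar\partial$-threefold.*

**Proof.** Let $\pi:X\to E$ be the projection and $H=H^*(Y,\mathbf C)^g$.

(1) We first lift invariant classes to $X$. Let $\theta$ be a closed $(p,q)$-form on $Y$ whose class lies in $H$, and write $g^*\theta-\theta=dd^c\eta$. Define $\eta_k$ for all $k\in\mathbf Z$ by $\eta_0=0$ and $\eta_{k+1}=g^*\eta_k+\eta$. Choose a smooth function $\chi\geq0$ with compact support on $\mathbf C^*$ such that $\sum_k\chi(2^kw)=1$. Then
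$$\tilde\theta=\theta+dd^c\sum_k\chi(2^kw)\,\eta_k$$
is invariant under $(g,2)$. So it is a closed $(p,q)$-form on $X$, and its restriction to a fibre is $\sum_k\chi(2^kw)\,(g^k)^*\theta$.

Lifting a basis of $H$ compatibly with conjugation, we get a real morphism
$$\mathcal A(E)\otimes H\to\mathcal A(X),\qquad\xi\otimes[\theta]\mapsto\pi^*\xi\wedge\tilde\theta .$$

(2) This morphism is injective on $\bar\partial$-cohomology. Indeed, since $g^*$ is diagonalisable, the cup product pairing is non-degenerate on $H$. Suppose that $\sum\pi^*[\xi_i]\wedge[\tilde\theta_i]=0$, and choose $i$ with $[\xi_i]\ne0$ and $\deg\theta_i$ maximal. Multiply by a lift of the dual basis element and integrate over the fibres. The result is $[\xi_i]=0$, a contradiction.

(3) We have $\Omega^p_X\simeq\Omega^p_{X/E}\oplus\Omega^{p-1}_{X/E}$. The sheaf $R^q\pi_*\Omega^p_{X/E}$ is the direct sum of the bundles $P_\lambda^{-1}$, where $\lambda$ runs through the eigenvalues of $g^*$ on $H^{p,q}(Y)$. These eigenvalues are algebraic units. So (0.3) gives
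$$\sum h^{p,q}(X)\le4\dim H .$$
Thus the morphism in (1) is bijective on $\bar\partial$-cohomology, and (0.2) applies.

(4) Let $\omega$ be a Kähler form on $Y$, let $\theta=\omega^2$, and let $\Omega$ be a volume form on $E$. The $(2,2)$-form
$$\Psi=\pi^*\Omega\wedge\sum_k\chi(2^kw)\,(g^k)^*\omega$$
is closed. As a hermitian form on covectors it is semipositive, with kernel spanned by $dw$. The real closed form $\tilde\theta$ is positive on this kernel, because it restricts to a volume form on each fibre. Hence $\tilde\theta+c\Psi$ is strictly positive for $c\gg0$. ∎

**(5.2) A minimal threefold with $\kappa=-\infty$.** The manifold in this example is of the type considered in [Ma17].

The polynomial $x^4+x+1$ has no real roots, and its Galois group is $S_4$. Let $\lambda_1,\lambda_2$ be two roots which are not complex conjugate. They embed $\mathbf Z[x]/(x^4+x+1)$ as a lattice into $\mathbf C^2$. Let $Y$ be the quotient torus and $g=\mathrm{diag}(\lambda_1,\lambda_2)$.

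The unit $\lambda=\lambda_1\lambda_2$ has modulus $1$. It is not a root of unity. Otherwise all its conjugates $\lambda_i\bar\lambda_i$ would equal $1$, and the roots would be roots of unity by Kronecker's theorem. This is impossible, the Galois group being non-abelian.

For the threefold $X$ of (5.1) we have $K_X=\pi^*P_\lambda^{-1}$. This bundle is hermitian flat, hence nef. By (0.3) no positive multiple of it has a section. Since $X$ is fibred over $E$, it is not simple. So Theorem 1 of [Pe01] does not extend to balanced $\partial\bar\partial$-threefolds.

**5.3 Theorem.** *Let $Y$ be a smooth rational surface with an automorphism $g$ of positive entropy. Then the suspension $X$ is a uniruled balanced $\partial\bar\partial$-threefold which is not bimeromorphic to a Mori fibre space.*

Such pairs $(Y,g)$ exist by [Mc07]. Together with (5.2), this proves Theorem 4.

**Proof.** (1) There are non-zero nef classes $\theta_\pm$ on $Y$ with $g^*\theta_\pm=\lambda^{\pm1}\theta_\pm$ and $\lambda>1$. They span a hyperbolic plane with negative definite orthogonal complement. Hence $g^*$ is diagonalisable and (5.1) applies. Clearly $X$ is uniruled.

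A $g$-invariant class $c\in H^2(Y,\mathbf R)$ is orthogonal to $\theta_+$ and $\theta_-$. Therefore
$$c\text{ is not big, and }c^2<0\text{ unless }c=0.\tag{$+$}$$

Suppose that $X$ is bimeromorphic to a Mori fibre space $u:X'\to T$.

(2) If $\dim T\le1$, then $X'$ is projective, and $X$ carries a big line bundle. Its restriction to a general fibre of $\pi$ is big, and its class is invariant under the monodromy $g$. This contradicts $(+)$.

(3) Let $\dim T=2$. The indeterminacy locus of $X'\dashrightarrow X$ has dimension at most $1$. So there is a smooth dense Zariski open set $T^0\subset T$ over which $u$ is a $\mathbf P_1$-bundle and the map to $X$ is holomorphic. We may assume that every fibre over $T^0$ meets the locus where this map is an isomorphism.

The map $\pi$ is constant on these rational curves and induces a map $T^0\to E$. Put $\tilde T=T^0\times_E\mathbf C^*$. A dense Zariski open subset of $X$ surjects onto $T^0$. Its preimage in $Y\times\mathbf C^*$ is connected and surjects onto $\tilde T$. Hence $\tilde T$ is connected.

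Every point of $\tilde T$ determines a lift of one of our rational curves to $Y\times\mathbf C^*$, and so an irreducible curve in $Y$. By connectedness all these curves have the same class $c\neq0$. The deck transformation of $\tilde T$ acts on them by $g$, so $c$ is invariant. The curves cover a dense subset of $Y$, so $c^2\ge0$. This again contradicts $(+)$. ∎
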